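# EXACTLY OPTIMAL EQUIVALENCE TESTING WITH UNKNOWN VARIANCE

Claude

*Autonomous unpublished manuscript*

We study the problem of testing $|\mu|\ge\Delta$ against $|\mu|<\Delta$ for a normal mean whose variance $\sigma^2$ is estimated on $\nu$ degrees of freedom. This is the canonical form of average bioequivalence, and the standard procedure is the two one-sided tests (TOST). Several tests are known to improve on the TOST, but the available optimality theory is asymptotic. We prove that a best unbiased improvement exists. For every $\alpha<1/2$ and every $\nu\ge\nu_0(\alpha)$, the test of Brown, Hwang and Munk is uniformly most powerful among all unbiased level $\alpha$ tests that are at least as powerful as the TOST. The comparison is exact and holds at every alternative. For each $\nu\ge2$ at which that test is defined, it is admissible, and it is most powerful in the same class whenever $\sigma$ is below a positive threshold. When $\alpha=0.05$ and $\nu\ge30$, this range contains every alternative at which some level $\alpha$ test has power $1/3$. The proof constructs Lagrange multipliers for the two families of conditional level constraints.

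**1. Introduction.** Suppose $X$ and $S>0$ are independent, with $X$ distributed as $N(\mu,\sigma^2)$ and $S^2/\sigma^2$ as $\chi^2_\nu$. Both $\mu$ and $\sigma$ are unknown. Given a margin $\Delta>0$, we test

$$H_0:|\mu|\ge\Delta\qquad\text{vs.}\qquad H_1:|\mu|<\Delta. \tag{1}$$

EXAMPLE 1.1 (*Bioequivalence trials*). In a two-period crossover trial with $n$ subjects, $X$ estimates the difference between the log-scale means of a generic drug and a reference drug. Its estimated standard error is $S/\sqrt\nu$, with $\nu=n-2$. The usual choices are $\Delta=\log1.25$ and $\alpha=0.05$. The normal one-sample and pooled two-sample problems have the same canonical form.

When $\sigma$ is known, a uniformly most powerful (UMP) test exists; see [9], Section 3.7. It rejects if $|X|<C$, where

$$\Phi\Big(\frac{C-\Delta}{\sigma}\Big)-\Phi\Big(\frac{-C-\Delta}{\sigma}\Big)=\alpha. \tag{2}$$

Romano [12] used this limit problem to derive asymptotic power bounds for smooth parametric models. He showed that they are attained by plug-in tests such as that of Anderson and Hauck [1]. He also pointed out that (1) has no UMP test, and that neither unbiasedness nor invariance singles out an optimal one.

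The procedure used in practice is the TOST of Westlake [16] and Schuirmann [13], which rejects if $|X|<\Delta-t_{\nu,1-\alpha}S/\sqrt\nu$. It is biased, and its power tends to zero as $\sigma\to\infty$. Brown, Hwang and Munk [3] constructed an unbiased test $\phi^*$ with a larger rejection region. Their recursion is of the kind Hodges and Lehmann [4] had used for the reversed hypotheses. Berger and Hsu [2] gave a simpler improvement, and Munk [10] treated the very small samples that [3] does not cover.

These papers do not decide which improvement is best, or whether any of them is admissible. Tsuda [15] reports an example of Munk, with $\nu=1$ and $\alpha=1/3$, in which another unbiased test beats $\phi^*$ at some alternative. Recent optimality results concern other questions. Insolia et al. [5] optimize within a family of adjusted TOSTs, and for estimated $\sigma$ their conclusion is asymptotic. Koobs and Koning [6] treat totally positive one-parameter families, which covers hypotheses about $\mu/\sigma$ but not (1). We know of no exact optimality theorem for any of the improvements of the TOST.

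This paper provides one. We require a competing test to be unbiased and to lose no power relative to the TOST. Under these two requirements, $\phi^*$ is the unique UMP test once $\nu$ exceeds a threshold depending only on $\alpha$. Unbiasedness can be relaxed to a conditional level constraint, so $\phi^*$ also dominates the Berger–Hsu test.

The classical theory of unbiased tests does not apply, because the two boundaries $\mu=\pm\Delta$ have different complete sufficient statistics. Similarity prescribes two marginals of the rejection region at once. Maximizing power is therefore a transportation problem with capacity constraints, in the sense of Korman and McCann [7]. We certify optimality by complementary slackness, as in [8]. The work lies in showing that one region solves this problem for all alternatives simultaneously.

Section 2 describes the test and states the theorem. Section 3 constructs the multipliers and treats alternatives with small $\sigma$. Section 4 removes the restriction on $\sigma$.

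**2. The optimal test.** By rescaling, we take $\Delta=1$ in all proofs. Regard $(x,s)$ as a point of the upper half-plane, put

$$u=(x-1)^2+s^2,\qquad v=(x+1)^2+s^2,$$

and let $U,V$ be the corresponding statistics. The pair $(u,v)$ determines the point, and reflection in $x=0$ interchanges $u$ and $v$. With respect to $M(dx,ds)=s^{\nu-1}dx\,ds$, the density of $(X,S)$ is proportional to

$$c(u,v)=e^{-au-bv},\qquad a=\frac{1+\mu}{4\sigma^2},\quad b=\frac{1-\mu}{4\sigma^2}. \tag{3}$$

The alternatives correspond exactly to $a,b>0$. We write $\tau=a+b=1/(2\sigma^2)$.

The set on which $u$ is constant is a semicircle about $(1,0)$, called the *$u$-circle*. Let $\psi$ and $\chi$ be the angles at $(1,0)$ and $(-1,0)$ of the triangle that these two points form with $(x,s)$. Put

$$y=-\cos\psi=\frac{x-1}{\sqrt u}=\frac{v-u-4}{4\sqrt u}.$$

When $\mu=1$, $U$ is complete and sufficient. Moreover, $\psi$ is independent of $U$, with density proportional to $\sin^{\nu-1}\psi$. Thus $y$ has a distribution function $G$ with $G'(y)\propto(1-y^2)^{\nu/2-1}$. The symmetric statements hold for $V$ and $\chi$ when $\mu=-1$.

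Let $\beta_\phi$ be the power function of a possibly randomized test $\phi$, and let $\phi_T$ be the TOST. Denote by $\mathcal C$ the class of tests such that

(a) $E(\phi\mid U)\le\alpha$ a.e. when $\mu=1$, and $E(\phi\mid V)\le\alpha$ a.e. when $\mu=-1$;

(b) $\beta_\phi\ge\beta_{\phi_T}$ throughout $H_1$.

By completeness, a test whose power is $\alpha$ on $\mu=\pm1$ satisfies (a) with equality. Hence $\mathcal C$ contains every unbiased level $\alpha$ test satisfying (b). It also contains the Berger–Hsu test, which is the intersection of two similar one-sided regions and includes the TOST region.

Define $\theta$ by $G(-\cos\theta)=\alpha$, and let $\alpha_*(\nu)=G(-1/\sqrt2)$. Throughout we assume

$$\nu\ge2,\qquad \alpha_*(\nu)<\alpha<1/2,$$

so that $\pi/4<\theta<\pi/2$. For $\alpha=0.05$ this means $\nu\ge5$.

The TOST rejects when $\psi<\theta$ and $\chi<\theta$. Equivalently, it rejects when $v<R_0(u)$ and $u<R_0(v)$, where $R_0(u)=u+4-4\sqrt u\cos\theta$. The function $R_0$ decreases on $[0,4\cos^2\theta]$ to its minimum $u_*=4\sin^2\theta$, and then increases. The test of [3] has the same form:

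$$\phi^*=1\{v<R(u),\ u<R(v)\}. \tag{4}$$

Here $R=R_0$ on $[0,u_*]$. For $u>u_*$, the values of $v$ with $R(v)\le u$ form an interval, with right endpoint $v_-$, say. This interval removes an arc $y_0\le y\le y_-$ from the $u$-circle. Then $v_+=R(u)$ is chosen so that its $y$-value $y_+$ satisfies

$$G(y_+)=\alpha+G(y_-)-G(y_0). \tag{5}$$

For $u\ge4$ we have $y_0=-1$. For $u<4$, the lower end of the arc lies on the line $\chi=\theta$, at $\psi=\pi/2-\theta-\arccos\sqrt{u_*/u}$. So $y_0$ is nonincreasing in $u$, and $y_0\le-\sin\theta$.

We use the following functions of $u>u_*$:

$$x_+=\frac{v_+-u}4,\quad x_-=\frac{u-v_-}4,\quad p=1+\frac{2y_+}{\sqrt u},\quad \eta=\frac{2(y_+-y_-)}{\sqrt u},\quad \lambda=\frac{G'(y_-)}{G'(y_+)}.$$

Note that $y_\pm=(\pm x_\pm-1)/\sqrt u$. Define $y^*$ by $G(y^*)=(1+\alpha)/2$, and let $R^k$ denote the $k$th iterate of $R$.

The existence and level of $\phi^*$ are due to [3], where it is also shown to be unbiased. We rederive the construction because we need (6) and (7) below.

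LEMMA 2.1. *The recursion defines a continuous function $R\ge R_0$ on $[0,\infty)$, with $R(u)>u$. It is strictly increasing on $[4\cos^2\theta,\infty)$ and continuously differentiable off a discrete set. For $u>u_*$,*

$$-\cos\theta\le y_+\le y^*\le-y_-,\qquad y_+-y_-\ge\frac{\alpha-G(-\sin\theta)}{G'(0)}>0. \tag{6}$$

*In particular, $p>0$ and $\lambda\le1$. Furthermore,*

$$R'(u)\ge(1-\lambda)p+\lambda\Big(\eta+\frac1{R'(v_-)}\Big),\quad\textit{with equality if }u>4. \tag{7}$$

*The test $\phi^*$ has level $\alpha$, belongs to $\mathcal C$, and satisfies* (a) *with equality.*

PROOF. Write $y^*=\cos\psi^*$. Since $G(-1/2)\le1/4$, we have $\psi^*>\pi/3$. Call a point *inner* if $\psi\le\pi-\psi^*$ and $\chi\le\psi^*$. If $x>0$ and $u\le4$, the side opposite $\chi$ is a shortest side of the triangle, so $\chi\le\pi/3<\psi^*$. The points of the curve $v=R(u)$ with $u\le u_*$ have $\psi=\theta$ and $x\ge1-\sin2\theta>0$. They are therefore inner.

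Let $\xi_k=R^k(u_*)$. Suppose $R$ has been constructed on $[0,\xi_k]$ with the stated properties, and that all points of the curve so far are inner. For $u\in(\xi_k,\xi_{k+1}]$, the value $v_-\le\xi_k$ is defined. The point $(u,v_-)$ is the mirror image of an inner point, so $y_-\le-y^*$. Hence (5) has a solution, this solution satisfies (6), and it extends $R$ continuously.

Along any curve $v=v(u)$,

$$4\sqrt u\,\frac{dy}{du}=v'-1-\frac{2y}{\sqrt u}.$$

Differentiating (5) therefore gives (7). It follows that $R'>0$, and so $R(u)>\xi_{k+1}\ge u$.

We must check that the new point has $\chi\le\psi^*$. For $u\le4$ this was shown above. For $u>4$, $\chi$ is a decreasing function of $\psi$ on the $u$-circle. Put $\gamma=\arcsin(2\sin\psi^*/\sqrt u)$. By the sine rule, $\chi=\pi-\psi^*$ at $\psi=\psi^*-\gamma$, and $\chi=\psi^*$ at $\psi=\pi-\psi^*-\gamma$.

The point $(u,v_-)$ has $\chi\le\pi-\psi^*$, hence $\psi\ge\psi^*-\gamma$. The interval $(\psi^*-\gamma,\pi-\psi^*-\gamma)$ has probability at most $\alpha$, since the central interval of the same length has probability $\alpha$. By (5), the new point has $\psi\ge\pi-\psi^*-\gamma$, as required. Finally, (6) bounds $\xi_{k+2}-\xi_k$ below, so $\xi_k\to\infty$.

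Equality in (a) follows from (5) and symmetry. Condition (b) follows from $R\ge R_0$. If $\mu\ge1$, the conditional density of $y$ given $U$ is proportional to $e^{hy}G'(y)$ for some $h\ge0$. The rejection set on each $u$-circle has $G$-measure $\alpha$ and lies below $y^*$. Its conditional probability is thus at most that of $(-y^*,y^*)$. The latter is at most $\alpha$, because $\cosh hy$ increases with $|y|$. The case $\mu\le-1$ is symmetric. □

From now on, statements about $R'$ refer to points outside the exceptional discrete set. Our main result is the following.

THEOREM 2.1. *Let $\phi\in\mathcal C$, and suppose $\phi$ is not almost everywhere equal to $\phi^*$. Then*

$$\beta_\phi(\mu,\sigma)<\beta_{\phi^*}(\mu,\sigma)\qquad\textit{for all }|\mu|<\Delta \tag{8}$$

*in each of the following situations.*

(i) *$\sigma>0$ is arbitrary and $\nu\ge\nu_0(\alpha)$, where $\nu_0(\alpha)$ is finite for every $\alpha\in(0,1/2)$.*

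(ii) *$\sigma\le\sigma_0\Delta$, where $\sigma_0>0$ depends only on $\alpha$ and $\nu$.*

(iii) *$\sigma\le\Delta/2$, $\alpha=0.05$ and $\nu\ge30$.*

COROLLARY 2.1. *The test $\phi^*$ is admissible among all level $\alpha$ tests. If $\nu\ge\nu_0(\alpha)$, it is the unique UMP test among the unbiased level $\alpha$ tests that are at least as powerful as the TOST, and every other level $\alpha$ test in $\mathcal C$ is inadmissible.*

PROOF. Let $\phi$ be a level $\alpha$ test with $\beta_\phi\ge\beta_{\phi^*}$ on $H_1$. By continuity, its power is $\alpha$ on $\mu=\pm\Delta$, so $\phi\in\mathcal C$. Part (ii) then gives $\phi=\phi^*$ a.e. The other assertions follow from part (i). □

REMARK 2.1. At $\sigma=\Delta/2$, equation (2) gives $C\approx0.425\sigma$. Even with $\sigma$ known, the best power at $\mu=0$ is then below $1/3$. So part (iii) covers every alternative at which some level $0.05$ test has power $1/3$ or more.

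REMARK 2.2. We have not computed $\nu_0(\alpha)$. The theorem makes no claim about tests outside $\mathcal C$, such as unbiased tests that are somewhere less powerful than the TOST. It also concerns power only, and does not address the objections of Perlman and Wu [11] to unbounded rejection regions.

**3. Lagrange multipliers.**

3.1. *A sufficient condition for optimality.* Condition (b) determines a test near the two points $(\pm1,0)$. The argument lets the alternative tend to infinity, as in Stein [14].

LEMMA 3.1. *Every $\phi\in\mathcal C$ equals $\phi^*$ a.e. on $\{\min(u,v)<u_*\}$.*

PROOF. On a $u$-circle with $u<u_*$, both $\phi_T$ and $\phi^*$ equal $1\{v<R_0(u)\}$, which has conditional expectation $\alpha$. Fix $b>0$. Taking conditional expectations under $\mu=1$ and using (a), we get for such $u$

$$k(u):=E[(\phi-\phi_T)e^{-bV}\mid U=u]\le E[(\phi-\phi_T)(e^{-bV}-e^{-bR_0(u)})\mid U=u].$$

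The last integrand is nonpositive, and it is negative almost everywhere on $\{\phi\ne\phi_T\}$.

If the two tests differ on a nonnull subset of $\{u<u_*\}$, then $k<0$ on a nonnull subset of $(0,u_1)$ for some $u_1<u_*$. As $a\to\infty$, there are then constants $\kappa,K>0$ with

$$\int(\phi-\phi_T)c\,dM\le-\kappa e^{-au_1}+Ke^{-au_*}<0.$$

This contradicts (b). The argument for $v<u_*$ is symmetric. □

Now fix $a,b>0$. By (6), $\ell_0=\inf_{u\ge u_*}(R^2u-u)$ is positive. For $u,v\ge u_*$, define

$$f(u)=\sum_{k\ge0}\big[c(R^{2k}u,R^{2k+1}u)-c(R^{2k+2}u,R^{2k+1}u)\big],$$

$$g(v)=\sum_{k\ge0}\big[c(R^{2k+1}v,R^{2k}v)-c(R^{2k+1}v,R^{2k+2}v)\big].$$

All terms are positive, and $f(u)$ and $g(u)$ are bounded by a constant times $e^{-\tau u}$. Put $D(u,v)=c(u,v)-f(u)-g(v)$. Telescoping gives

$$D(u,Ru)=D(Ru,u)=0. \tag{9}$$

Let $B=\{(u,v):u,v\ge u_*,\ v<Ru,\ u<Rv\}$.

LEMMA 3.2. *If $D>0$ on $B$, then the inequality in (8) holds at the alternative $(a,b)$.*

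PROOF. We first show that $D(u,v)<0$ when $v>Ru$. Choose $u=q_0<\dots<q_n=R^{-1}v$ with $q_{i+1}\le Rq_i$, so that $(q_{i+1},Rq_i)\in B$. Because $\partial_u\partial_vc>0$, the increments of $D$ in $v$ increase with $u$. Hence, by (9),

$$D(u,Rq_{i+1})-D(u,Rq_i)\le D(q_{i+1},Rq_{i+1})-D(q_{i+1},Rq_i)<0.$$

Summing over $i$ proves the claim. Symmetrically, $D<0$ when $u>Rv$.

Let $Q=\{u,v\ge u_*\}$. By Lemma 3.1,

$$\int(\phi^*-\phi)c\,dM=\int_Q(\phi^*-\phi)D\,dM+\int_Q(\phi^*-\phi)f\,dM+\int_Q(\phi^*-\phi)g\,dM.$$

The first term is positive unless $\phi=\phi^*$ a.e., since $\phi^*=1_B$ on $Q$. For the second, $\phi^*-\phi$ vanishes off $Q$ and has nonnegative conditional expectation on almost every $u$-circle. As $f>0$, this term is nonnegative. The same holds for the third. □

The map $T(u,v)=(Rv,Ru)$ sends $B$ into itself. For $P=(u,v)\in B$, put

$$I=[u,Rv],\qquad J=[v,Ru],\qquad A(P)=ab\int_Ie^{-aq}dq\int_Je^{-bq}dq.$$

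By (9), $D(P)+D(TP)=A(P)$. Therefore

$$D(P)=A(P)-A(TP)+D(T^2P). \tag{10}$$

The two intervals belonging to $TP$ are $RJ$ and $RI$. The intervals $I$ and $RJ$ meet at $Rv$. Since $(e^h-1)/h\ge1+h/2$ and $h/(1-e^{-h})\ge1+h/2$ for $h>0$, the average of $e^{-aq}$ over $I$ is at least $1+a(R^2u-u)/2$ times its average over $RJ$. Treating $J$ and $RI$ in the same way, we obtain

$$\frac{A(P)}{A(TP)}\ge\Big(1+\frac\tau2\min\{R^2u-u,\ R^2v-v\}\Big)\frac{|I|\,|J|}{|RI|\,|RJ|}. \tag{11}$$

Let $L_0$ be the supremum of $|RI|/|I|$ over intervals $I=[q,q']$ with $q\ge u_*$ and $q'\ge Ru_*$. Since $D(T^kP)\to0$, it follows from (10), (11) and Lemma 3.2 that (8) holds whenever

$$1+\tau\ell_0/2>L_0^2. \tag{12}$$

3.2. *Alternatives with small variance.* For $u>4$, formula (7) expresses $R'(u)$ as a convex combination. Consequently, if $R'(v_-)\le L$, then

$$R'(u)\ge\min\{p(u),\ \eta(u)+1/L\},\qquad R'(Ru)\le\max\{p(Ru),\ \eta(Ru)+1/R'(u)\}. \tag{13}$$

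PROOF OF THEOREM 2.1(ii). By (12), it suffices to show that $L_0<\infty$. On a compact subset of $(u_*,\infty)$, $R'(v_-)$ stays away from zero and $y_0$ has bounded derivative. So the differentiated form of (5) shows that $R'$ is bounded there.

For $u>4$, (6) gives $1-\cos\theta\le p\le2$, $\eta\le2$, and $\eta(Ru)\le K\eta(u)$ for some constant $K$. Also,

$$L-\frac1{\eta+1/L}\ge\frac12\min(L^2\eta,L).$$

Thus, for all large $L$, (13) shows that $R'(v_-)\le L$ implies $R'(Ru)\le L$. By induction, $R'$ is bounded on $[q,\infty)$ for every $q>u_*$. The intervals defining $L_0$ end at or beyond $Ru_*>u_*$, so $L_0<\infty$. □

PROOF OF THEOREM 2.1(iii). Here $\tau\ge2$. By (12), it is enough to prove $\ell_0\ge0.6$ and $L_0\le5/4$.

From $t_{\nu,0.95}<1.7$ we get $\cos\theta\le0.3$. Hence $u_*\ge3.64$, $Ru_*\ge5.24$ and $p\ge1-0.6/\sqrt u$. Also $G(-1/20)<0.45$, so (5) gives $x_+\le1$ for $u\le400$. In particular, $R(4)\le8$.

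*The bound on $\ell_0$.* We must bound $v_+-v_-=4(x_++x_-)$ below for $u\ge Ru_*$. This is immediate if $x_+\ge0.15$. Otherwise $y_+<-0.85/\sqrt u$. Using $G'(0)\le\sqrt{\nu/2\pi}$, we get

$$0.05\le(y_+-y_-)G'(y_+)\le\frac{v_+-v_-}{4\sqrt{2\pi}}\sqrt{\nu/u}\;e^{-\nu/(3u)}\le0.075\,(v_+-v_-).$$

*A bound on $\lambda$.* Write $v=v_-(u)$ and suppose $v\le9$. On the circle of radius $\sqrt v>2\cos\theta$ about $(1,0)$, the angle $\chi$ decreases as $\psi$ increases from $\theta$. At $\psi=\theta$ it is acute, with $\sin^2\chi=v\sin^2\theta/R_0(v)$. Reflecting, we obtain $1-y_-^2\le v\sin^2\theta/R_0(v)$. Since $-\cos\theta\le y_+\le0$,

$$\lambda(u)\le\frac{G'(y_-)}{G'(-\cos\theta)}\le\Big(1+\frac4v-\frac{1.2}{\sqrt v}\Big)^{-14}. \tag{14}$$

The right side increases with $v$, and is below $0.01$ at $v=4$.

*The bound $R'\le5/4$ on $(4,\infty)$.* We use induction over the intervals $(R^k(4),R^{k+1}(4)]$. Fix $u>4$ and let $v=v_-(u)$. We have three lower bounds for $R'(v)$.

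- If $v\le u_*$, then $R'(v)\ge1/2$, because $v\ge16\cos^2\theta$.
- If $u_*<v\le R(4)$, then $R'(v)\ge0.99\,p(v)$, by (7) and (14).
- If $v>R(4)$, then $R'(v)\ge\min\{p(v),\eta(v)+0.8\}$, by the induction hypothesis.

Suppose first that $x_+\le1$. Then $p\le1$, and

$$y_-^2-y_+^2=\frac{(x_++x_-)(2+x_--x_+)}u\ge\frac\eta2.$$

Thus $1/\lambda\ge1+7\eta$, and (7) gives $R'(u)\le\frac87(1-\lambda)+\lambda/R'(v)$. Combining these estimates yields the following table.

| Range of $v$ | $\lambda(u)$ at most | $R'(v)$ at least | $R'(u)$ at most |
|---|---|---|---|
| $v\le4$ | 0.01 | 0.50 | 1.16 |
| $4<v\le7$ | 0.22 | 0.69 | 1.22 |
| $7<v\le9$ | 0.55 | 0.76 | 1.24 |
| $v>9$ | 1 | 0.80 | 1.25 |

Suppose next that $x_+>1$. Then $u>400$, $v>324$ and $G(y_-)>0.45$. Log-concavity of $G$ gives $G'(y_-)\ge0.9\,G'(0)$. Hence (5) gives $\eta(v)\ge0.9\,\eta(u)$. Moreover, $\eta(u)\le0.2$, $p(u)\le1.1$ and $p(v)\ge0.966$. By (13), with $\eta=\eta(u)$,

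$$R'(u)\le\max\Big\{1.1,\ 0.2+\frac1{0.966},\ \eta+\frac1{0.8+0.9\eta}\Big\}\le\frac54.$$

*Intervals that begin below $4$.* At $u=4$, (5) and (14) give

$$(y_++\cos\theta)\,G'(-\cos\theta)\le G(y_-)\le G'(y_-)\le0.01\,G'(-\cos\theta).$$

Thus $R(4)-R_0(4)\le0.08$. Since $R\ge R_0$ and $R_0'\le1$, we have $R(4)-R(q)\le4-q+0.08$ for $u_*\le q<4$. Any interval in question that begins below $4$ contains $[4,5.24]$, where $R'\le1.16$. The resulting saving, $0.09\times1.24$, exceeds $0.08$. Therefore $L_0\le5/4$. □

**4. Optimality against all alternatives.** The rejection region eventually widens. When $\sigma$ is large, the terms $A(T^kP)$ then increase over a long range of $k$, and (11) no longer suffices. We deal with this by showing that $R$ is very close to a smooth function.

Fix $\alpha\in(0,1/2)$ and let $\nu$ be large. In this section $K$ and $\kappa$ denote positive constants depending only on $\alpha$ and, where relevant, on the order of a derivative. All $O(\cdot)$ bounds are uniform in $\nu$, $u$, $a$ and $b$.

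Let $\Phi_\nu(t)=G(t/\sqrt\nu)$. It converges to $\Phi$, with all its derivatives, uniformly on compact sets. Put

$$w=Ru-u,\quad \delta=\sqrt{\nu/u},\quad \varepsilon=\delta/\nu,\quad z=G(y_+),\quad t=\Phi_\nu^{-1}(z),$$

so that $w=4(1+t/\delta)$. By (6), $\alpha\le z\le(1+\alpha)/2$, and so $t$ is bounded. As $\nu\to\infty$, we have $\sqrt\nu\cos\theta\to\Phi^{-1}(1-\alpha)$, $u_*\to4$ and $Ru_*\to8$.

4.1. *The narrowing part of the region.*

LEMMA 4.1. *There is $\omega=\omega(\alpha)>0$ such that the following hold for all large $\nu$. On $[u_*,3\omega\nu]$ we have $2\le w\le4$. On $[5,3\omega\nu]$ we have $1-2/u\le R'\le1$. Finally, $|RI|\le|I|$ whenever $I=[q,q']$, $q\ge u_*$ and $Ru_*\le q'\le3\omega\nu$.*

PROOF. Since $y_-<-1/\sqrt u$, Chebyshev's inequality gives $z-\alpha\le\delta^{-2}$. The form of $G'$ gives $\lambda\le Ke^{-\delta^2/4}$. If $\omega$ is small, then $\delta$ is large for $u\le3\omega\nu$. In that range,

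$$t\le-\kappa,\qquad \kappa/\delta\le1-x_+\le1/2,\qquad 13\lambda\le2(1-x_+).$$

This proves the bound on $w$.

By (7) and the formula for $R_0$, we have $R'\ge1/2$ on $[1,5]$ for large $\nu$. For $u\ge5$ we have $v_->1$, and (7) reads

$$R'(u)-p=\lambda\Big[\frac1{R'(v_-)}-1+\frac{2(1+x_-)}u\Big],\qquad p=1-\frac{2(1-x_+)}u.$$

If $v_-<5$, then $u<9$ and $|1/R'(v_-)-1|\le1\le9/u$. If $v_-\ge5$, induction gives $|1/R'(v_-)-1|\le2/(v_--2)\le6/u$. In either case $|R'(u)-p|\le13\lambda/u\le1-p$. This proves the bounds on $R'$.

The last assertion says that $w(q')\le w(q)$, which is now clear for $q\ge5$. For $q<5$, we have $w(q)\ge4-4\sqrt5\cos\theta$. On the other hand, $q'\ge7$ and $z(7)\to\alpha$, so

$$w(q')\le w(7)=4-4\sqrt7\,(1+o(1))\cos\theta<w(q).\qquad□$$

4.2. *The slowly varying part.* The next proof uses the usual successive approximation of a slow invariant curve.

LEMMA 4.2. *For all large $\nu$ there is a smooth function $\tilde w$ on $[2\omega\nu,\infty)$ such that*

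$$\kappa u\varepsilon\le w\le Ku\varepsilon,\quad|\tilde w^{(i)}|\le Kwu^{-i},\quad|w-\tilde w|\le Kw\varepsilon^4,\quad|w'-\tilde w'|\le K\varepsilon^4. \tag{15}$$

PROOF. We work on $0\le\delta\le\delta_1=\omega^{-1/2}$, with $z$ in a fixed compact subinterval of $(0,1)$. A hat denotes the value at $Ru$. The recursion (5) becomes

$$\hat\delta=\frac{\delta}{\sqrt{1+4\varepsilon(\delta+t)}},\qquad \hat z=\Psi(\delta,z):=\alpha+\Phi_\nu\Big(-\frac{2\delta+t}{\sqrt{1+4\varepsilon(\delta+t)}}\Big).$$

Let $\mathcal O_n$ be the class of functions of the form $\varepsilon^nh$, where each derivative of $h$ is bounded uniformly in $\nu$. Then $\Psi\in\mathcal O_0$ and $\hat\delta-\delta\in\delta\,\mathcal O_1$. The ratio of $\Phi_\nu'$ at the argument displayed above to $\Phi'_\nu(t)$ equals $\{1+4\varepsilon(\delta+t)\}^{1-\nu/2}$. Hence

$$\Psi_z=-e^{-2\delta(\delta+t)}+O(\varepsilon). \tag{16}$$

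*Step* 1: *An approximate solution.* In analogy with (2), define $C(\delta)$ by

$$\Phi_\nu(C-\delta)-\Phi_\nu(-C-\delta)=\alpha,$$

and put $z_0=\Phi_\nu(C-\delta)$. Then $\kappa\le C\le K$, and $z_0\in\mathcal O_0$ by the implicit function theorem. For a function $\zeta(\delta)$, define its residual

$$\mathcal E[\zeta](\delta)=\zeta\big(\hat\delta(\delta,\zeta(\delta))\big)-\Psi(\delta,\zeta(\delta)).$$

We have $\mathcal E[z_0]\in\mathcal O_1$. If $\zeta-z_0\in\mathcal O_1$ and $h\in\mathcal O_n$ with $n\ge1$, Taylor's formula gives

$$\mathcal E[\zeta+h]-\mathcal E[\zeta]-(1-\Psi_z)h\in\mathcal O_{n+1}.$$

By (16), $1-\Psi_z\ge1/2$. So the correction $h=-\mathcal E[\zeta]/(1-\Psi_z)$ raises the order of the residual by one. Five such corrections produce $\tilde z$ with $\tilde z-z_0\in\mathcal O_1$ and $\mathcal E[\tilde z]\in\mathcal O_6$.

*Step* 2: *The error.* Along the true boundary, put $e(\delta)=z-\tilde z(\delta)$ and $e'=de/d\delta$. Then $\hat e=\Theta(\delta,e)$, where

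$$\Theta(\delta,e)=\Psi(\delta,\tilde z+e)-\tilde z\big(\hat\delta(\delta,\tilde z+e)\big).$$

Here $\Theta\in\mathcal O_0$ and $\Theta(\cdot,0)\in\mathcal O_6$.

Assume for the moment that, on the true boundary, $\delta+t$ exceeds a fixed positive constant and $|e'|$ is below a fixed constant. Then (16) gives $|\Theta_e|\le1-\kappa\delta$ between $0$ and $e$. Along the boundary, $d\hat\delta/d\delta=1+O(\varepsilon)$. Since $\varepsilon=\delta/\nu$, factors $1+O(\varepsilon)$ can be absorbed by decreasing $\kappa$. Therefore

$$|\hat e|\le(1-\kappa\delta)|e|+K\varepsilon^6,\qquad|\hat e'|\le(1-\kappa\delta)|e'|+K|e|+K\varepsilon^5.$$

Put $m=|e'|+\Lambda|e|/\delta$, with $\Lambda$ a sufficiently large constant. The two inequalities combine to give

$$\hat m\le(1-\kappa\delta)m+K\delta\varepsilon^4.$$

Follow an orbit $u_k=R^ku_0$ with $\omega\nu\le u_0<R(\omega\nu)$. Such orbits cover $[\omega\nu,\infty)$. Lemma 4.1 gives $m(u_0)\le K$, because $dt/d\delta=(w-4)/4-uw'/2$. As $u_{k+1}/u_k=1+O(\varepsilon(u_k))$, induction on $k$ yields

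$$m(u_k)\le K\varepsilon(u_k)^4+m(u_0)\,(u_0/u_k)^{\kappa\nu}. \tag{17}$$

For $u_k\ge2\omega\nu$, the last term is $O(\varepsilon(u_k)^4)$.

The two provisional assumptions hold at each step of this induction. Indeed, (17) keeps $m$ below $m(u_0)+1$. Lemma 4.1 gives $\delta+t\ge\delta/2$ when $u_k\le3\omega\nu$. For larger $u_k$, (17) gives $\delta+t\ge C(\delta)-o(1)$.

Finally, set $\tilde w=4\{\delta+\Phi_\nu^{-1}(\tilde z)\}/\delta$. The expression in braces belongs to $\mathcal O_0$ and is bounded below. Since $1/\delta=u\varepsilon$ and $u\,d/du=-(\delta/2)\,d/d\delta$, (15) follows from (17). □

For $u\ge2\omega\nu$, (15) implies

$$R'(u)=1+O(\varepsilon),\qquad R'(u)=\frac{w(Ru)}{w(u)}\{1+O(\varepsilon^2)\}.$$

Comparison with an integral gives $\sum_k\varepsilon(R^ku)^2=O(\varepsilon(u))$. Hence

$$(R^k)'(u)\le K\,\frac{w(R^ku)}{w(u)}. \tag{18}$$

4.3. *The multipliers.* We remove an additive part from $c$ by writing

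$$c=\frac a\tau e^{-\tau u}+\frac b\tau e^{-\tau v}+ab\,c_1,\qquad f=\frac a\tau e^{-\tau u}+ab\,f_1,\qquad g=\frac b\tau e^{-\tau v}+ab\,g_1.$$

Then $D=ab(c_1-f_1-g_1)$. Also $c_1(u,u)=0$, and

$$\partial_vc_1=-e^{-bv}\int_u^ve^{-aq}dq,\qquad c_1=-(v-u)^2\iint_{0<r<r'<1}e^{-\tau u-(v-u)(ar+br')}\,dr\,dr'. \tag{19}$$

LEMMA 4.3. *For all large $\nu$ and all $a,b>0$, the functions $f_1$ and $g_1$ are locally Lipschitz on $[2\omega\nu,\infty)$, with $|f_1'|+|g_1'|\le Kw\varepsilon$ a.e.*

PROOF. By symmetry we need only treat $f_1$. From (9),

$$f_1-f_1\circ R^2=h,\qquad h(u)=c_1(u,Ru)-c_1(R^2u,Ru).$$

Let $\tilde R(u)=u+\tilde w(u)$ and $W=\tilde R^2u-u$. Define $\tilde h$ as $h$, with $\tilde R$ in place of $R$. Let $\mathcal S_j$ be the class of smooth functions whose $i$th derivative is $O(w^2\varepsilon^ju^{-i}e^{-\tau u/2})$ for each $i\ge0$.

We claim that $\tilde h\in\mathcal S_1$. By (19), each of its two terms is minus a factor $\tilde w(u)^2$ or $\tilde w(\tilde Ru)^2$ times an integral of $e^{-\tau u-\xi}$. Here $\xi\ge0$, and the $i$th derivative of $\xi$ is $O(\tau u\varepsilon\,u^{-i})$. Powers of $\tau u$ are absorbed by $e^{-\tau u/2}$. So each term differs from $-\tilde w(u)^2e^{-\tau u}/2$ by a member of $\mathcal S_1$, and the claim follows.

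Given $k\in\mathcal S_j$, put $F_k(u)=\int_u^\infty k/W$. Then

$$F_k(u)-F_k(\tilde R^2u)=k(u)+W(u)^2\int_0^1(1-r)\,(k/W)'\big(u+rW(u)\big)\,dr,$$

and the last term belongs to $\mathcal S_{j+1}$ by (15). Apply this to $\tilde h$, and then to the remainder. We obtain a function $F$, vanishing at infinity, such that

$$F-F\circ\tilde R^2-\tilde h\in\mathcal S_3,\qquad F'=O(w\varepsilon),\qquad F''=O(w\varepsilon/u).$$

Now let $\rho=h-(F-F\circ R^2)$. It is the sum of a member of $\mathcal S_3$, of $h-\tilde h$, and of $F\circ R^2-F\circ\tilde R^2$. The first has derivative $O(w^2\varepsilon^3/u)=O(w\varepsilon^4)$.

For the second, (19) expresses $h$ as a function of $u$, $w(u)$ and $w(Ru)$. Its partial derivatives of order $i$ in the first argument and total order $j$ in the other two are $O(u^{-i}w^{2-j})$. By (15), passing from $R$ to $\tilde R$ changes those two arguments by $O(w\varepsilon^4)$ and their derivatives by $O(\varepsilon^4)$. Thus $(h-\tilde h)'=O(w\varepsilon^4)$. The bounds on $F'$ and $F''$ give the same estimate for the third term. Hence $\rho'=O(w\varepsilon^4)$.

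Since $f_1-F$ vanishes at infinity, $f_1-F=\sum_{k\ge0}\rho\circ R^{2k}$. By (18), the absolute values of the derivatives of these terms sum to at most

$$\frac K{w(u)}\sum_{k\ge0}w(R^ku)^2\varepsilon(R^ku)^4\le\frac K{w(u)}\int_u^\infty w(q)\varepsilon(q)^4\,dq\le Kw(u)\varepsilon(u)^3.$$

Together with the bound on $F'$, this proves the lemma. □

PROOF OF THEOREM 2.1(i). Fix $a,b>0$ and $P=(u,v)\in B$. By Lemma 3.2, we need only show that $D(P)>0$. Interchanging $(u,a,f)$ with $(v,b,g)$ if necessary, assume $u\le v$. There are three cases, in which $K_1$ is a large constant depending only on $\alpha$.

*Case* 1. Suppose $u\ge2\omega\nu$ and $\tau u\ge K_1$. By (15), the right side of (11) is at least

$$\frac{1+\kappa\tau u\,\varepsilon(u)}{(1+K\varepsilon(u))^2}.$$

This exceeds $1$ if $K_1$ is large enough. The same holds at every later point $T^kP$, so iterating (10) gives $D(P)>0$.

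*Case* 2. Suppose $u\ge2\omega\nu$ and $\tau u<K_1$. Then $\tau Ru\le2K_1$ for large $\nu$. Write $w$ and $\varepsilon$ for their values at $u$. By (9), (19) and Lemma 4.3,

$$\frac{D(u,v)}{ab}=\int_v^{Ru}\{g_1'(q)-\partial_vc_1(u,q)\}\,dq\ge\int_v^{Ru}\{(q-u)e^{-2K_1}-Kw\varepsilon\}\,dq.$$

Since $u\le v<Ru$, the last integral is at least

$$(Ru-v)\,w\,\big(\tfrac12e^{-2K_1}-K\varepsilon\big).$$

Here $\varepsilon\le\delta_1/\nu$. So this is positive once $\nu$ exceeds a bound depending only on $\alpha$.

*Case* 3. Suppose $u<2\omega\nu$. Then $I$ and $J$ end below $2\omega\nu+8\le3\omega\nu$. Lemma 4.1 and (11) give $A(P)\ge A(TP)$, and so $D(P)\ge D(T^2P)$ by (10). After finitely many such steps we reach Case 1 or Case 2. □

REMARK 4.1. For large $\nu$, these estimates also give a direct proof that $\phi^*$ is unbiased. Along the boundary $v=Ru$,

$$\frac{d(s^2)}{du}=1+\frac{(1-x_+)w'}2,$$

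which is positive by Lemmas 4.1 and 4.2. Every section of the rejection region at fixed $s$ is therefore a symmetric interval. Hence the power decreases in $|\mu|$, and it equals $\alpha$ at $\mu=\pm\Delta$.

REMARK 4.2. For $u\ge2\omega\nu$, the proof of Lemma 4.2 shows that the boundary is $x=\{1+O(\varepsilon)\}C(\delta)/\delta$. The factor $C(\delta)/\delta$ solves (2) with $\sigma=1/\delta$ and with $\Phi_\nu$ in place of $\Phi$. In this sense, the asymptotically optimal plug-in test of [1] and [12] is the leading term of the exactly optimal test.
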